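# An exactly solvable BFKL equation with $Q$ dependence

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct a $Q$-dependent Balitsky-Fadin-Kuraev-Lipatov (BFKL) equation that can be solved exactly. As proposed by Lim and Li, the $Q$ dependence comes from limiting the phase space of real gluons. With a Bessel profile for this limit and an infrared scale $Q_0$ in the virtual term, the full fixed-coupling kernel is diagonalized by a one-dimensional Schrödinger equation, which for the pomeron is the modified Mathieu equation. The solution holds for every $Q$ and every conformal spin, and survives the inclusion of the kinematical constraint. We prove that the small-$x$ exponent $\lambda(Q)$ increases strictly with $Q$, and obtain a closed formula for it that sums all powers of $1/\ln Q$. The solution also fixes the large-$Q$ exponent of the Lim-Li kernel, which saturates instead of growing like $\ln Q$.

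## I. INTRODUCTION

The structure function measured at HERA behaves at small Bjorken $x$ as $F_2\propto x^{-\lambda(Q)}$, with $\lambda$ growing from below 0.2 to above 0.3 as the momentum transfer $Q$ increases [1]. The BFKL equation [2] gives the single value $4\ln2\,\bar\alpha_s$, where $\bar\alpha_s=N_c\alpha_s/\pi$. Lim and Li [3] attributed the difference to the unlimited phase space of real gluons. They cut the longitudinal gluon momentum at a scale of order $Q$ and solved the resulting equation numerically. Their analytical estimate, $\lambda=2\bar\alpha_s\ln(Q/Q_0)$, required a simplified virtual term that no longer reproduces the BFKL kernel. An extension aimed at unitarity was given in [4].

Later work has concentrated on higher orders. The next-to-leading kernel is known [5]. Its strongest collinear poles are generated by the kinematical constraint [6], which is a basic ingredient of the resummed kernels [7]. At fixed coupling these kernels are diagonalized by scale invariance, so their intercepts do not depend on $Q$. Their successful descriptions of the HERA slopes are numerical [8]. An equation interpolating between Sudakov and BFKL evolution was recently proposed in [9], where its solution is left open.

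Few analytical results exist once scale invariance is broken. Collins and Landshoff [10] and McDermott, Forshaw and Ross [11] treated an infrared and an ultraviolet cutoff by keeping finitely many poles of the BFKL eigenvalue. Massive gluons have been studied numerically and semiclassically [12]. Marchesini and Onofri [13] solved a BFKL-type equation with one boundary, whose intercept remains $4\ln2\,\bar\alpha_s$. Fateev, De Pietri and Onofri [14] rederived that solution from a commuting differential operator, a method familiar from the theory of prolate functions [15], and we borrow this idea. We know of no exact solution that contains the complete kernel together with both scales, with or without the kinematical constraint.

In this paper we give such a solution. For the equation without the kinematical constraint, and with $L=\ln(Q^2/Q_0^2)$, it yields

$$
\frac{\lambda(Q)}{\bar\alpha_s}=2\psi(1)-2\,{\rm Re}\,\psi\big(\tfrac12+i\nu\big)+O\Big(\frac{Q_0^2}{Q^2}\Big),\qquad
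(L+4\ln2)\,\nu+2\sum_{k=1}^\infty\Big(\frac{\nu}{k}-\arctan\frac{\nu}{k}\Big)=\pi ,
\tag{1}
$$

where $\psi$ is the digamma function. The form of the phase-space limit is a modeling choice, as it is in [3]. Our exact statements concern the equation so defined.

The equation is set up in Sect. II and solved in Sect. III. Section IV contains the results for $\lambda(Q)$ and the comparison with earlier work, and Sect. V concludes. The error estimate in Eq. (1) is proved in the Appendix.

## II. FORMALISM

Let $F(x,{\bf p})$ be the unintegrated gluon distribution. All momenta below are transverse. Before the last longitudinal integration, the real-emission term of [3] can be written as

$$
\bar\alpha_s\int\frac{d^2l}{\pi}\int_0^\infty\frac{dM^2\,h(M)}{(l^2+M^2)^2}\,F(x,{\bf p}+{\bf l}),
\tag{2}
$$

where $M$ is proportional to the plus momentum of the emitted gluon. The profile $h=1$ gives the BFKL kernel, and $h=\theta(Q-M)$ gives the Lim-Li kernel. We take

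$$
h(M)=J_0(\tau M),\qquad \tau=2e^{-\gamma}/Q,
$$

with $\gamma$ the Euler constant. This replacement for a step function is familiar from impact-parameter resummation. The value of $\tau$ makes $\int_0^\infty[J_0(\tau M)-\theta(Q-M)]\,dM/M$ vanish, so the two profiles have the same logarithmic phase space.

The $M$ integral in Eq. (2) now equals $\tau K_1(\tau l)/l$. Adding the virtual term, we arrive at

$$
\frac{dF(x,{\bf p})}{d\ln(1/x)}=\bar\alpha_s\int\frac{d^2l}{\pi l^2}\Big[\tau lK_1(\tau l)\,F(x,{\bf p}+{\bf l})-\theta(p^2+Q_0^2-l^2)\,F(x,{\bf p})\Big].
\tag{3}
$$

The weight $\tau lK_1(\tau l)$ falls from 1 to 0 as $l$ passes through $Q$. The virtual term takes the BFKL form for $p\gg Q_0$, and the simplified form of [3] for $p\ll Q_0$. The BFKL equation is recovered for $Q\to\infty$ and $Q_0\to0$. The coupling is fixed unless stated otherwise.

The two integrals

$$
\int\frac{d^2l}{\pi l^2}\,\tau lK_1(\tau l)\big(e^{i{\bf l}\cdot{\bf b}}-1\big)=-\ln\Big(1+\frac{b^2}{\tau^2}\Big),\qquad
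\int\frac{d^2l}{\pi l^2}\big[\tau lK_1(\tau l)-\theta(p^2+Q_0^2-l^2)\big]=\ln\frac{Q^2}{p^2+Q_0^2}
$$

bring the right-hand side of Eq. (3) to the form $\bar\alpha_s{\cal K}F$, with

$$
{\cal K}=c-\ln(p^2+Q_0^2)-\ln(b^2+\tau^2),\qquad b^2=-\nabla_p^2,\qquad c=2\ln2-2\gamma .
\tag{4}
$$

This is a two-scale deformation of Lipatov's operator form of the kernel [16]. On the harmonic $e^{in\phi}$, $b^2$ becomes

$$
b_m^2=-\partial_p^2-\frac1p\,\partial_p+\frac{m^2}{p^2},\qquad m=|n| .
$$

We denote the corresponding radial operator by ${\cal K}_m$ and allow any real $m\ge0$. For $Q_0=\tau=0$ its eigenfunctions are $p^{-1+2i\nu}$, with the BFKL eigenvalues

$$
\chi_B(m,\nu)=2\psi(1)-2\,{\rm Re}\,\psi\Big(\frac{1+m}{2}+i\nu\Big).
\tag{5}
$$

Noninteger $m$ accounts for the kinematical constraint. In the scale-invariant theory, this constraint amounts to the shift $m=|n|+\omega$, where $\omega$ is the Mellin variable conjugate to $1/x$ [6,7]. To see what the same shift means here, write

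$$
{\cal K}_m=\big[c-\ln p^2-\ln b_m^2\big]-\ln\Big(1+\frac{Q_0^2}{p^2}\Big)-\int_0^{\tau^2}\frac{d\mu^2}{b_m^2+\mu^2}.
$$

With respect to the measure $p'dp'$, the resolvent in the last term has the kernel [17]

$$
I_m(\mu p_<)K_m(\mu p_>)=\frac12\int_{|\ln(p/p')|}^\infty dv\,e^{-mv}J_0\Big(\mu\sqrt{2pp'\cosh v-p^2-p'^2}\Big).
$$

This identity is the Laplace transform, in Rindler time $v$, of the two-dimensional retarded propagator. We integrate it over $\mu^2$ and set $z=(p/p')e^{-v}$. For $n=0$, the equation $\omega f=\bar\alpha_s{\cal K}_\omega f$ is then the statement that $F=x^{-\omega}p^\omega f(p)$ solves

$$
\begin{aligned}
\frac{dF(x,p)}{d\ln(1/x)}={}&\bar\alpha_s\int_0^\infty dp'^2\left[\frac{F(x/z_0,p')-z_0F(x,p)}{|p^2-p'^2|}-\int_0^{z_0}\frac{dz}{z}\,\frac{\tau J_1(\tau M_z)}{2M_z}\,F(x/z,p')\right]\\
&-\bar\alpha_s\ln\Big(1+\frac{Q_0^2}{p^2}\Big)F(x,p),
\end{aligned}
\tag{6}
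$$

where $z_0=\min(1,p^2/p'^2)$ and $M_z^2=(1-z)(p^2/z-p'^2)$. Every real emission in Eq. (6) obeys the kinematical constraint $p'^2\le p^2/z$. Neglecting the shifts of $x$ in the arguments of $F$ returns the azimuthal average of Eq. (3). Both equations are therefore solved once ${\cal K}_m$ is diagonalized for all $m\ge0$.

## III. EVOLUTION IN $x$

We measure $p$ in units of $\sqrt{Q_0/\tau}$. Equation (4) then depends on a single parameter:

$$
{\cal K}_m=c-\ln A-\ln B,\qquad A=p^2+\epsilon,\qquad B=b_m^2+\epsilon,\qquad \epsilon=\tau Q_0=2e^{-\gamma}\,\frac{Q_0}{Q}.
\tag{7}
$$

Let $u_j(y)$, $j=0,1,\dots$, be the bound states, with energies $E_j$, of

$$
H=-\frac{d^2}{dy^2}+\frac14\,(m+\epsilon\cosh y)^2 .
\tag{8}
$$

For $m=0$ this is the modified Mathieu operator. The $E_j$ are nondegenerate. The $u_j$ are complete, decay faster than any exponential, and have parity $(-1)^j$ and $j$ nodes. Define

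$$
f_j(p)=\int_{-\infty}^{\infty}dy\,G(p,y)\,u_j(y),\qquad
G(p,y)=p^m\exp\Big[\frac{(m+1)y-\epsilon\cosh y-e^yp^2}{2}\Big].
\tag{9}
$$

We shall show that *for all $\epsilon>0$ and $m\ge0$, the $f_j$ form an orthogonal basis of $L^2(p\,dp)$ and are eigenfunctions of ${\cal K}_m$. The largest eigenvalue belongs to $f_0$ and equals*

$$
\chi_0(m,\epsilon)=\int_0^\infty\frac{dy}{\sinh(y/2)}\left[e^{-(my+\epsilon\sinh y)/2}\,\frac{u_0(y)}{u_0(0)}-e^{-y/2}\right].
\tag{10}
$$

We begin with a commuting operator. Let ${\cal S}_m$ be the space of functions $p^mg(p^2)$, with $g$ smooth on $[0,\infty)$ and rapidly decreasing together with its derivatives. The Hankel transform ${\cal H}$ of order $m$ is a unitary involution that maps ${\cal S}_m$ onto itself [18]. It interchanges $A$ and $B$, and it reverses the sign of $p\partial_p+1$. In particular, $\ln A$ and $\ln B={\cal H}(\ln A){\cal H}$ both preserve ${\cal S}_m$. Consider

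$$
D=\frac{AB+BA}{2}=-\frac1p\,\partial_p\,pA\,\partial_p+A\Big(\frac{m^2}{p^2}+\epsilon\Big)-2 .
$$

Since $A\,\partial_p\ln A=2p$, we have $[D,\ln A]=-4(p\partial_p+1)$. Conjugation by ${\cal H}$ leaves $D$ unchanged and gives $[D,\ln B]=+4(p\partial_p+1)$. Hence

$$
[D,{\cal K}_m]=0\quad\text{on }{\cal S}_m .
\tag{11}
$$

Next we diagonalize $D$. We have $D=AB-2(p\partial_p+1)$ and

$$
b_m^2G=\big[2(m+1)e^y-e^{2y}p^2\big]G,\qquad
p\partial_pG=(m-e^yp^2)\,G,\qquad
2\partial_yG=(m+1-\epsilon\sinh y-e^yp^2)\,G .
$$

Comparing the coefficients of $p^4$, $p^2$ and $p^0$ gives $DG=(4H-1)G$, where $D$ acts on $p$ and $H$ acts on $y$. The factor $e^{-\epsilon\cosh y/2}$ ensures that $f_j\in{\cal S}_m$, and integration by parts yields

$$
Df_j=(4E_j-1)f_j .
\tag{12}
$$

The map $u\mapsto\int dy\,Gu$ is a Laplace transform in $e^y$. It is therefore injective, and $f_j\ne0$.

Any two solutions $f,\tilde f\in{\cal S}_m$ of Eq. (12) are proportional, because $pA(f\tilde f'-\tilde ff')$ is constant and vanishes at $p=0$. By Eq. (11), ${\cal K}_mf_j$ is such a solution. Thus

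$$
{\cal K}_mf_j=\chi_jf_j .
\tag{13}
$$

The $f_j$ are orthogonal, since $D$ is symmetric and the $E_j$ are distinct. To prove completeness, suppose that $\Phi\in L^2(p\,dp)$ is orthogonal to all of them. The norm of $G(\cdot,y)$ is proportional to $e^{-\epsilon\cosh y/2}$, so $\int p\,dp\,G\Phi$ is a square-integrable function of $y$. It is orthogonal to every $u_j$ and hence vanishes. Uniqueness of the Laplace transform in $p^2$ then gives $\Phi=0$.

It remains to compute $\chi_j$. Introduce

$$
W(y)=\frac{my+\epsilon\sinh y}{2},\qquad k(y,y')=\frac{e^{-|W(y)-W(y')|}}{2\sinh(|y-y'|/2)} .
$$

We use the representation

$$
-\ln A=\lim_{s_0\to0}\Big[\int_{s_0}^\infty\frac{ds}{s}\,e^{-sA/2}+\gamma+\ln\frac{s_0}{2}\Big].
$$

With $e^{y'}=e^y+s$, Eq. (9) gives $e^{-sA/2}G(p,y)=e^{(y-y')/2+W(y)-W(y')}G(p,y')$, while $ds/s=dy'/(1-e^{y-y'})$. Choosing $s_0=e^y(e^\eta-1)$, we find

$$
-\ln A\;G(p,y)=\lim_{\eta\to0}\Big[\int_{y+\eta}^\infty dy'\,k(y,y')\,G(p,y')+\Big(y+\gamma+\ln\frac\eta2\Big)G(p,y)\Big].
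$$

The Hankel transform of $G(p,y)$ is $G(p,-y)$, and $k(-y,-y')=k(y,y')$. The action of $-\ln B$ is therefore given by the same formula, with the range $y'<y-\eta$ and with $-y$ in place of $y$ in the last bracket. On adding the two and the constant $c$, we obtain ${\cal K}_mG=\tilde{\cal K}_mG$, where $\tilde{\cal K}_m$ is the symmetric operator

$$
(\tilde{\cal K}_mu)(y)=\lim_{\eta\to0}\Big[\int_{|y'-y|>\eta}dy'\,k(y,y')u(y')+2u(y)\ln\eta\Big]
=\int dy'\Big[k(y,y')u(y')-\frac{u(y)}{e^{|y-y'|}-1}\Big].
\tag{14}
$$

Injectivity of the transform (9) turns Eq. (13) into

$$
\tilde{\cal K}_mu_j=\chi_ju_j .
\tag{15}
$$

Evaluating this at any point where $u_j\ne0$ gives $\chi_j$ as a single quadrature. For $j=0$ and $y=0$ the result is Eq. (10).

For $j\ge1$ the function $u_j$ changes sign. Since $k>0$, Eq. (15) implies $\chi_j|u_j|<\tilde{\cal K}_m|u_j|$. Integrating against $u_0>0$ gives $\chi_j<\chi_0$, which completes the proof.

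The general solution of Eq. (3) is thus a sum of Regge poles,

$$
F(x,{\bf p})=\sum_{n,j}c_{nj}\Big(\frac{x_0}{x}\Big)^{\bar\alpha_s\chi_j(|n|,\epsilon)}e^{in\phi}f_j(p),
\tag{16}
$$

where $f_j$ is taken at $m=|n|$ and the $c_{nj}$ are the projections of the input at $x_0$.

## IV. ANALYTICAL RESULTS

We first establish how the leading pole moves with $Q$. Let a hat refer to a second pair of parameters $(\hat m,\hat\epsilon)$. Equations (14) and (15) give

$$
(\chi_0-\hat\chi_0)\int dy\,u_0\hat u_0=\int dy\,dy'\,\big[k(y,y')-\hat k(y,y')\big]\,u_0(y)\,\hat u_0(y').
$$

The kernel $k$ decreases strictly with both $m$ and $\epsilon$. Hence *$\chi_0$ decreases strictly with $m$ and increases strictly with $Q$.*

The ground state of a symmetric single well is largest at $y=0$, so Eq. (10) is bounded by its value for $\epsilon=0$ and constant $u_0$. Together with the bounds $A,B>\epsilon$ in Eq. (7), this gives

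$$
\chi_0(m,\epsilon)<\min\big[\chi_B(m,0),\,L\big].
\tag{17}
$$

The dominant term of Eq. (16) is the one with $n=j=0$. Since $f_0>0$, its coefficient is positive for any nonzero, nonnegative, square-integrable input. The gluon density $xg=\int_{p<Q}d^2p\,F/\pi$ then behaves for $x\to0$ as a positive constant times $x^{-\lambda(Q)}$, where

$$
\lambda(Q)=\bar\alpha_s\,\chi_0(0,\epsilon).
\tag{18}
$$

The slower rise at smaller $Q$, found numerically in [3], is thus an exact property of Eq. (3).

For $Q\gg Q_0$ the exponent takes a closed form. Let $\bar\nu$ be the smallest positive root of

$$
(L+2\gamma)\,\bar\nu+2\delta(\bar\nu)=\pi,\qquad
\delta(\nu)=\arg\Gamma(1+2i\nu)-\arg\Gamma\Big(\frac{1+m}{2}+i\nu\Big).
\tag{19}
$$

We show in the Appendix that

$$
\chi_0(m,\epsilon)=\chi_B(m,\bar\nu)+O(\epsilon),\qquad \chi_0(0,\epsilon)=\chi_B(0,\bar\nu)+O(\epsilon^2),
\tag{20}
$$

the first estimate being uniform for $0\le m\le m_0<1$.

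For $m=0$ the duplication formula gives $\delta=2\nu\ln2+\arg\Gamma(1+i\nu)$, and Eqs. (18)–(20) become Eq. (1). This $\delta$ is the phase shift of [13], and the condition on $\bar\nu$ is the known leading quantization condition of the modified Mathieu operator [19]. Expanding Eq. (1), we find

$$
\frac{\lambda(Q)}{\bar\alpha_s}=4\ln2-\frac{14\,\zeta(3)\,\pi^2}{(L+4\ln2)^2}+O(L^{-4}).
\tag{21}
$$

The two-pole solution for sharp cutoffs [11] has $16\ln2\approx11.1$ in place of $14\zeta(3)\approx16.8$. By Eqs. (17) and (21), $\chi_0(0,\epsilon)$ increases from $-\infty$ to $4\ln2$. There is therefore a unique threshold $Q_c$ above which the gluon density rises, and $Q_c/Q_0$ does not depend on the coupling.

With the kinematical constraint, the exponent $\lambda_{\rm kc}$ solves

$$
\lambda_{\rm kc}=\bar\alpha_s\,\chi_0(\lambda_{\rm kc},\epsilon).
\tag{22}
$$

Take $Q>Q_c$. The right-hand side is continuous and decreasing in $\lambda_{\rm kc}$. It is positive at 0, and it is negative at 1 because $\chi_B(1,0)=0$. Hence there is exactly one positive root. It lies below $\min(\lambda,1)$ and increases strictly with $Q$. The function $x^{-\lambda_{\rm kc}}p^{\lambda_{\rm kc}}f_0(p)$ is a positive exact solution of Eq. (6).

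Complex $\omega$ produces no faster growth. The kernel $k$ depends on $m$ only through $e^{-m|y-y'|/2}$, so the relation ${\cal K}_\omega G=\tilde{\cal K}_\omega G$ continues analytically in $\omega$, and

$$
{\rm Re}\,\langle u,\tilde{\cal K}_\omega u\rangle\le\langle|u|,\tilde{\cal K}_{{\rm Re}\,\omega}|u|\rangle\le\chi_0({\rm Re}\,\omega,\epsilon)\,\|u\|^2 .
$$

It follows that $(\omega-\bar\alpha_s\tilde{\cal K}_\omega)^{-1}$ is analytic for ${\rm Re}\,\omega>\lambda_{\rm kc}$. For driving terms of the form $\int dy\,Gu$ with $u\in L^2$, the Mellin-space solution thus has no singularity to the right of $\lambda_{\rm kc}$.

Equation (19) gives $\bar\nu=\pi/[L+\chi_B(m,0)]+O(L^{-4})$. Inserting this into Eqs. (20) and (22), we obtain

$$
\lambda_{\rm kc}(Q)=\lambda_\infty-\frac{\bar\alpha_s\,|\psi''(\kappa)|}{1+\bar\alpha_s\psi'(\kappa)}\;\frac{\pi^2}{(L+\lambda_\infty/\bar\alpha_s)^2}+O(L^{-4}),\qquad \kappa=\frac{1+\lambda_\infty}{2}.
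\tag{23}
$$

Here $\lambda_\infty=\bar\alpha_s\chi_B(\lambda_\infty,0)$ is the known $Q$-independent intercept of the constrained equation [6,7].

Further scale-invariant corrections can be added without losing solvability. For $\epsilon=0$, the operator $(D+1-m^2)/4$ has the eigenvalue $\nu^2$ on $p^{-1+2i\nu}$. A correction to $\chi_B$ that is a function of $\nu^2$, such as the scale-invariant next-to-leading term, can be promoted to the same function of this operator. The $f_j$ remain eigenfunctions, and the correction is evaluated at $\nu^2=E_j-m^2/4$. For $\epsilon>0$ this is a prescription, which we have not derived from higher-order diagrams.

The solution also bounds the effect of a running coupling in Eq. (3). Take $\bar\alpha_s(p^2+Q_0^2)$ with $1/\bar\alpha_s(\mu^2)=\beta\ln(\mu^2/\Lambda^2)$ and $Q_0>\Lambda$. The top of the spectrum is

$$
\lambda_{\rm run}=\sup_F\frac{\langle F,{\cal K}F\rangle}{\langle F,\bar\alpha_s^{-1}F\rangle}.
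$$

It is nondecreasing in $Q$ by Eq. (4), and it is positive precisely when $Q>Q_c$.

Since ${\cal H}f_0=f_0$, the operators $\ln A$ and $\ln B$ have the same mean $(c-\chi_0)/2$ in the state $f_0$. In physical units this reads $\langle\ln(p^2+Q_0^2)\rangle=\ln(QQ_0)-\chi_0/2$. We use $f_0$ as a trial function for a lower bound, and $\bar\alpha_s\le\bar\alpha_s(Q_0^2)$ for an upper bound. For $Q>Q_c$ and $\chi_0=\chi_0(0,\epsilon)$, the result is

$$
\bar\alpha_s\big(QQ_0\,e^{-\chi_0/2}\big)\,\chi_0\le\lambda_{\rm run}\le\bar\alpha_s(Q_0^2)\,\chi_0 .
\tag{24}
$$

We now return to the step-function profile of [3] at fixed coupling. With the virtual term of Eq. (3), its kernel is

$$
{\cal K}^\theta=c-\ln(p^2+Q_0^2)-\ln b^2-2K_0(Qb).
$$

For $Q_0=0$ this is the modified BFKL kernel of [3]. Dropping $p^2$ instead gives the simplified kernel used there for the analytical estimate.

The function $r^2(e^{2K_0(r)}-1)$ is positive and continuous. It tends to $4e^{-2\gamma}$ as $r\to0$ and to 0 as $r\to\infty$. It is therefore bounded above by a constant $a$, and bounded below on $r\le1$ by a constant $d_0>0$. For $r\ge1$ we have $\ln(1+d/r^2)\le d$. Hence, for $0<d\le d_0$ and all $r$,

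$$
\ln\Big(1+\frac{d}{r^2}\Big)-d\le2K_0(r)\le\ln\Big(1+\frac{a}{r^2}\Big).
$$

This places the Lim-Li kernel between two solvable ones:

$$
{\cal K}\big|_{\tau^2=a/Q^2}\le{\cal K}^\theta\le{\cal K}\big|_{\tau^2=d/Q^2}+d .
$$

We choose $d=L^{-3}$, which shifts $L$ by $O(\ln L)$, and apply Eq. (21) to both sides. The top of the spectrum of ${\cal K}^\theta$ is then

$$
4\ln2-\frac{14\,\zeta(3)\,\pi^2}{L^2}+O\Big(\frac{\ln L}{L^3}\Big).
\tag{25}
$$

The leading $Q$ dependence is thus the same for the two profiles.

Since $K_0>0$, the spectrum of ${\cal K}^\theta$ never exceeds $4\ln2$. The estimate $\lambda=\bar\alpha_sL$ of [3] violates this bound for $Q>4Q_0$, so it is an artifact of the simplified virtual term. Letting $Q_0\to0$ in Eq. (25) shows that the unregulated Lim-Li kernel has the asymptotic exponent $4\ln2\,\bar\alpha_s$ for every $Q$. A $Q$-dependent asymptotic exponent requires the infrared scale as well as the phase-space limit.

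To indicate the size of the effect, we substitute $\alpha_s=0.2$ and $Q_0=0.2$ GeV into Eq. (1), dropping the power correction.

| $Q^2$ (GeV$^2$) | 3.5 | 8.5 | 15 | 45 | 150 |
|---|---|---|---|---|---|
| $\nu$ | 0.426 | 0.381 | 0.357 | 0.318 | 0.284 |
| $\lambda$ from Eq. (1) | 0.181 | 0.227 | 0.252 | 0.294 | 0.331 |
| $\lambda$ from H1 [1] | 0.179(7) | 0.223(10) | 0.250(10) | 0.302(17) | 0.36(11) |

These values lie within the quoted total errors, but the comparison is only an illustration. The two parameters were chosen with the data in view, and this $Q_0$ is nonperturbative. Moreover, H1 measures the slope of $F_2$ at finite $x$, whereas Eq. (1) gives an asymptotic exponent.

## V. CONCLUSION

We have solved exactly a BFKL equation in which real emission is limited by the scale $Q$. The solution keeps every pole of the leading-order kernel, covers all conformal spins, and includes an infrared scale and the kinematical constraint. The exponent is determined at any $Q$ by Eq. (10), increases strictly with $Q$, and is given up to power corrections by Eq. (1), or by Eqs. (19), (20) and (22) with the constraint. Comparison with this solution yields the large-$Q$ exponent (25) of the Lim-Li kernel and corrects the earlier estimate.

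For a running coupling we have obtained only monotonicity and the bounds (24). We have not computed $F_2$, and the equation does not replace the resummed next-to-leading fits [8]. A derivation of the profile $h(M)$ from higher-order QCD remains open.

## Appendix

Here we prove Eq. (20). Put $E_0=m^2/4+\nu^2$ with $\nu>0$, and $\rho=m\epsilon+\epsilon^2$. All estimates refer to $\epsilon\to0$ with $0\le m\le m_0<1$.

We first locate $\nu$. The function $u_0$ is the ground state on $y\ge0$ with a Neumann condition at $y=0$. In terms of $\xi=\epsilon e^y/2$,

$$
H-\frac{m^2}{4}=-\partial_y^2+\frac{\xi^2}{4}+\frac{m\xi}{2}+r(y),\qquad 0\le r(y)\le\frac{m\epsilon}{4}+\frac{3\epsilon^2}{16}.
$$

By the variational principle, $\nu^2=\nu_*^2+O(\rho)$, where $\nu_*^2$ is the lowest eigenvalue with $r$ omitted. A cosine trial function supported on $y<\ln(1/\epsilon)$ shows that $\nu_*=O(1/L)$.

Without $r$, the decaying solution is the Whittaker function $\xi^{-1/2}W_{-m/2,\,i\nu_*}(\xi)$. By the connection formula it is proportional to $|S|\sin\Phi$, where

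$$
\Phi=\delta(\nu_*)-\nu_*\ln\xi+\arg S,\qquad S=\xi^{i\nu_*-1/2}M_{-m/2,\,-i\nu_*}(\xi)=1+O(m\xi+\xi^2).
$$

The power series $S$ is real at $\nu_*=0$, so $\arg S=O(\nu_*(m\xi+\xi^2))$. Both estimates may be differentiated with respect to $\ln\xi$.

At a small fixed $\xi$, the phase $\Phi$ is positive and of order $\nu_*$. It increases as $\xi$ decreases. The ground state has no nodes, so $0<\Phi<\pi$ at $y=0$, where also $\Phi=\nu_*[L/2+O(1)]$. The Neumann condition reads $\nu_*\cot\Phi=O(\rho)$, that is, $\Phi\cot\Phi=O(\rho L)$. On $(0,\pi)$ the function $\Phi\cot\Phi$ decreases from 1 and has a simple zero at $\pi/2$. Hence $\Phi=\pi/2+O(\rho L)$.

Since $-\ln(\epsilon/2)=L/2+\gamma$, this is Eq. (19) up to an error $O(\rho L)$. The left-hand side of Eq. (19) has slope $L+O(1)$ at small argument. Therefore $\nu_*=\bar\nu+O(\rho)$, and

$$
\nu^2=\bar\nu^2+O(\rho).
\tag{26}
$$

We next relate $\chi_0$ to $\nu$. Normalize $u_0(0)=1$. Because $u_0$ is even, Eq. (15) reads $\chi_0u_0(y)=R(y)+R(-y)$, with

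$$
R(y)=\lim_{\eta\to0^+}\Big[\int_{-\infty}^{y-\eta}dy'\,\frac{e^{W(y')-W(y)}\,u_0(y')}{2\sinh[(y-y')/2]}+u_0(y)\ln\eta\Big].
$$

Both $u_0$ and $W$ are entire. We continue $R$ to complex $y$ using a contour that runs along the real axis to ${\rm Re}\,y-1$, then vertically to $y-1$, then horizontally to $y-\eta$. This contour avoids the poles of the integrand, which all have real part ${\rm Re}\,y$. Hence $R$ is entire, and the eigenvalue equation holds for all complex $y$.

Define $Tf=f(2\pi i)+f(-2\pi i)+2\cos(\pi m)f(0)$. Then

$$
\chi_0\,Tu_0=2\,TR .
\tag{27}
$$

At $y=\pm2\pi i$, the integrand of $R$ equals $-e^{\mp i\pi m}$ times its value at $y=0$. The contributions from the half-line $y'<-1$ therefore cancel in $TR$. What remains are integrals along fixed paths in the rectangle $|{\rm Re}\,y'|\le1$, $|{\rm Im}\,y'|\le2\pi$.

On this rectangle the potential in Eq. (8) is $m^2/4+O(\rho)$. Thus $u_0=\cos\nu y+O(\rho)$ and $W=my/2+O(\epsilon)$, and the same estimates hold for the first derivatives, which control the limit $\eta\to0$.

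For $\epsilon=0$, the function $\cos\nu y$ is an eigenfunction of the operator (14) with eigenvalue $\chi_B(m,\nu)$. Equation (27) therefore also holds with these replacements. We subtract the two versions and use

$$
T\cos\nu y=2\cosh2\pi\nu+2\cos\pi m\ge4\cos^2(\pi m_0/2)>0 .
$$

This gives $\chi_0=\chi_B(m,\nu)+O(\epsilon)$.

For $m=0$ we have $\rho=\epsilon^2$, so a term of order $\epsilon$ can come only from $W$. Its integrand is $-(\epsilon/2)\cosh[(y+y')/2]\cos\nu y'$, and its contribution to $TR$ is

$$
\frac\epsilon2\Big(\int_0^{2\pi i}+\int_0^{-2\pi i}\Big)dy'\,\cosh\frac{y'}{2}\,\cos\nu y'=0,
$$

because the integrand is even. The error for $m=0$ is thus $O(\epsilon^2)$. Finally, $\chi_B$ is a smooth function of $\nu^2$, so Eq. (26) allows us to replace $\nu$ by $\bar\nu$. This proves Eq. (20).
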